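\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\def\n{\nabla}
\def\Ric{{\rm Ric}}
\def\dv{{\rm div}}

\begin{document}

\title{Besse conjecture with nonnegative intermediate Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Besse conjecture predicts that a closed $n$-manifold carrying a nonconstant solution $f$ of the critical point equation
$$
(1+f)\Big(\Ric-\frac sn g\Big)=Ddf+\frac{sf}{n(n-1)}g
$$
is a round sphere. We prove it in every dimension when the intermediate Ricci curvature $\Ric_{n/2}$ is nonnegative, with no assumption on the Weyl tensor. This covers nonnegative sectional curvature and, for $n\ge4$, nonnegative isotropic curvature of $M\times\mathbb R$. The hypothesis is needed only where $f<-1$, and some negative curvature is allowed there. We prove the corresponding theorem for critical metrics of the volume functional, and construct examples showing that in that theorem the index $n/2$ is optimal for every even $n$.
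\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected manifold of dimension $n\ge3$. Restrict the total scalar curvature $\int_M s_g\,dv_g$ to the metrics which have unit volume and constant scalar curvature. The Euler--Lagrange equation of this problem asks for a function $f$ with
\begin{equation}\label{cpe}
s_g'^*(f)=z_g,\qquad\text{where}\quad s_g'^*(f)=D_gdf-(\Delta_gf)g-f\,\Ric_g
\end{equation}
and $z_g$ is the traceless Ricci tensor. This is the critical point equation (CPE). We call a solution $(g,f)$ \emph{nontrivial} if $f$ is not constant. The trace of \eqref{cpe} is $\Delta_g f=-\frac{s_g}{n-1}f$, so the constant $s_g$ is then positive, and \eqref{cpe} takes the form
\begin{equation}\label{cpe2}
(1+f)z_g=D_gdf+\frac{s_gf}{n(n-1)}g .
\end{equation}
The \emph{Besse conjecture} \cite{Be} says that every nontrivial solution is Einstein. It is then a round sphere by Obata's theorem \cite{Ob}: a complete connected manifold of dimension at least two on which $Ddf=-bfg$ for a constant $b>0$ and a function $f\not\equiv0$ is a round sphere.

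The conjecture has been verified when $f\ge-1$ \cite{Hw}, when $g$ has harmonic curvature \cite{YCH} (see \cite{La} for conformally flat metrics), when $g$ is Bach-flat \cite{QY}, and when $|z_g|$ is constant \cite{LY}. Less is known under a sign condition on the curvature. In dimension three, Baltazar \cite{Ba} treated nonnegative sectional curvature and He \cite{He} nonnegative Ricci curvature. For $n\ge4$, Hwang and Yun \cite{HY} stated the result for positive isotropic curvature. Their proof depends on an estimate $|D\omega|^2\ge|\delta\omega|^2$ for a certain $2$-form. Borghini and Mazzieri \cite{BM} found an error in the derivation of that estimate and gave a counterexample to its general form. We know of no repair, and we use no result of \cite{HY}. Recently Yun and Hwang \cite{YH} proved the conjecture for $n\ge4$ assuming both nonnegative sectional curvature and $\dv^4\,\mathcal W\ge0$, where $\mathcal W$ is the Weyl tensor. On a closed manifold the second assumption is the differential equation $\dv^4\,\mathcal W=0$.

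Our first result reduces the conjecture to a bound on a single curvature invariant. Let $\{e_i\}$ be an orthonormal eigenbasis of $z_g$ with eigenvalues $z_i$, let $K_{ij}$ be the sectional curvature of the plane spanned by $e_i$ and $e_j$, and put
\begin{equation}\label{defE}
E=\sum_{i<j}K_{ij}(z_i-z_j)^2 .
\end{equation}
This is a smooth function, independent of the basis; see \eqref{Einv}.

\begin{thm}\label{thmE}
Let $(g,f)$ be a nontrivial solution of \eqref{cpe}. If
$$
E\ge-\frac{3s_g}{4(n-1)|1+f|}\,|z_g|^2\qquad\text{on }\{f<-1\},
$$
then $(M,g)$ is a round sphere.
\end{thm}

For $n=3$ one has $E=\sum_{\rm cyclic}r_1(r_1-r_2)(r_1-r_3)$, where $r_i$ are the Ricci eigenvalues. So Theorem~\ref{thmE} contains the theorem of \cite{He}, by Schur's inequality as used there.

We next turn to intermediate Ricci curvature. For a real number $k\in[1,n-1]$ and a point $x\in M$, let
\begin{equation}\label{defRic}
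\Ric_k(x)=\min\sum_{j=2}^n\sigma_jK(e_1,e_j),
\end{equation}
where the minimum is over all orthonormal bases of $T_xM$ and all weights $\sigma_j\in[0,1]$ with $\sum\sigma_j=k$. For an integer $k$, the condition $\Ric_k\ge0$ is the usual one: for every unit vector $e$, the $k$ smallest eigenvalues of the Jacobi operator on $e^\perp$ have nonnegative sum. Rescaling the weights shows that $\Ric_k/k$ is nondecreasing in $k$. Thus the condition weakens as $k$ grows, from nonnegative sectional curvature at $k=1$ to nonnegative Ricci curvature at $k=n-1$. Here is our main theorem.

\begin{thm}\label{thmmain}
Let $(g,f)$ be a nontrivial solution of \eqref{cpe} on a closed connected manifold of dimension $n\ge3$. If $\Ric_{n/2}\ge0$, or more generally if
$$
\Ric_{n/2}\ge-\frac{3s_g}{8(n-1)|1+f|}\qquad\text{on }\{f<-1\},
$$
then $(M,g)$ is a round sphere. In particular, the Besse conjecture holds for metrics of nonnegative sectional curvature in every dimension.
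\end{thm}

Compared with \cite{YH}, the equation on $\mathcal W$ is removed and the curvature hypothesis is weakened from $k=1$ to $k=n/2$. Theorem~\ref{thmstatic} does the same for the results of \cite{YH} on vacuum static spaces.

To state our results on isotropic curvature, let $\iota(x)$ be the least complex sectional curvature of a totally isotropic plane at $x$. That is, $\iota(x)$ is the minimum of $\frac14(K_{13}+K_{14}+K_{23}+K_{24}-2R_{1234})$ over orthonormal $4$-frames at $x$.

\begin{thm}\label{thmiso}
Let $(g,f)$ be a nontrivial solution of \eqref{cpe}. Then $(M,g)$ is a round sphere in each of the following cases.
\begin{enumerate}
\item $n\ge4$ and $M\times\mathbb R$ has nonnegative isotropic curvature.
\item $n\ge5$ and, on $\{f<-1\}$,
$$
\iota\ge\frac{s_g}{2(n-1)(n-2)}\left(1-\frac{3(n-4)}{4n|1+f|}\right).
$$
\end{enumerate}
\end{thm}

Case (2) applies if $\iota/s_g$ is at least its value $\frac1{2(n-1)(n-2)}$ on $\mathbb S^{n-1}\times\mathbb S^1$. It also applies if $\iota\ge0$ and $f\ge-1-\frac{3(n-4)}{4n}$. We do not obtain the conjecture under the sole assumption $\iota>0$ made in \cite{HY}; Remark~\ref{remPIC} explains the obstacle.

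Our last result shows how far an argument confined to $\{f<-1\}$ can go. Let $(\Omega,g)$ be a compact connected $n$-manifold with nonempty smooth boundary, and let $v$ be a smooth function with
\begin{equation}\label{MT}
s_g'^*(v)=g,\qquad v>0\ \text{ in the interior},\qquad v=0\ \text{ on }\partial\Omega .
\end{equation}
Such metrics have constant scalar curvature and are critical for the volume functional, by Miao and Tam \cite{MT1}. If $s_g>0$, then $f=-1-\frac{s_g}{n}v$ solves \eqref{cpe}, and the interior of $\Omega$ is the set $\{f<-1\}$.

\begin{thm}\label{thmMT}
\begin{enumerate}
\item If $n\ge3$ and a solution of \eqref{MT} has $\Ric_{n/2}\ge0$, then $(\Omega,g)$ is a geodesic ball in Euclidean space or in a round sphere.
\item For every $n\ge4$ and every real $k$ with $\lceil n/2\rceil<k\le n-1$, there is a solution of \eqref{MT} which has $\Ric_k>0$ and is not Einstein. Moreover, $\Omega$ is simply connected and $\partial\Omega$ is connected.
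\end{enumerate}
\end{thm}

Hence the index $n/2$ in (1) is optimal for even $n$. For $n=3$, part (1) is contained in \cite{He}. Part (2) also gives a negative answer, for $n\ge4$, to the question recorded in \cite{DPR} of whether geodesic balls in space forms are the only simply connected critical metrics with connected boundary. These examples have boundary, so they do not contradict the Besse conjecture.

The rigidity proofs have two steps. The first is a divergence identity with the weight $(1+f)^3$. Bochner formulas with the first or second power of the potential were used in \cite{Am,BR,He,YH}. They leave a term mixing the Cotton tensor with $z_g$ and $\n f$, which has no evident sign when $n\ge4$. We observe that this term cancels for the third power. The second step is the algebraic inequality $E\ge2\,\Ric_{n/2}\,|z_g|^2$.

\vskip .5pc
\noindent
{\bf Notations:} We drop the subscript $g$ and write $r$ for the Ricci tensor. Components are taken in an orthonormal frame, and repeated tensor indices are summed. Our signs are such that $r_{jl}=R_{ijil}$ and $(D_iD_j-D_jD_i)\xi_k=R_{ijkl}\xi_l$ for a $1$-form $\xi$.

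\section{Preliminaries and a divergence identity}

Throughout this section $(M^n,g)$ has constant scalar curvature, so that $\dv\,z=0$. All computations are local.

\subsection{The Cotton tensor}
The Cotton tensor is $C_{ijk}=D_iz_{jk}-D_jz_{ik}$, and the second Bianchi identity gives
\begin{equation}\label{bianchi}
D_iR_{ijkl}=C_{klj}.
\end{equation}
Expanding the squares in \eqref{defE}, we find
\begin{equation}\label{Einv}
E=r_{ij}z_{ik}z_{jk}-R_{ijkl}z_{ik}z_{jl}
={\rm tr}(z^3)+\frac sn|z|^2-R_{ijkl}z_{ik}z_{jl}.
\end{equation}
Define vector fields $P$, $X$ and a function $Q$ by
$$
P_i=C_{ijk}z_{jk},\qquad X=\tfrac12\n|z|^2+2P,\qquad Q=(D_iC_{ijk})z_{jk}.
$$
The next lemma is a form of the classical Bochner formula for symmetric $2$-tensors (cf. \cite{BE}).

\begin{lem}\label{lemdivX}
We have $\dv X=|Dz|^2+|C|^2+E+3Q$.
\end{lem}

\begin{proof}
Since $\dv\,z=0$, commuting derivatives gives
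$$
D_iD_iz_{jk}=D_iC_{ijk}+D_iD_jz_{ik}=D_iC_{ijk}+r_{jl}z_{lk}+R_{ijkl}z_{il}.
$$
Contracting with $z_{jk}$, we get $\frac12\Delta|z|^2=|Dz|^2+Q+E$. As $C$ is skew in its first two indices, we also have $\dv P=Q+C_{ijk}D_iz_{jk}=Q+\frac12|C|^2$. The lemma follows from these two formulas.
\end{proof}

\subsection{The potential function}
Let $v$ satisfy $s'^*(v)=(n-1)c\,g$ for a constant $c$. With $\lambda=\frac s{n-1}$, this is equivalent to
\begin{equation}\label{V}
Ddv=v\,r-(\lambda v+c)g,\qquad \Delta v=-\lambda v-nc .
\end{equation}
Three cases will be used:
\begin{itemize}
\item the CPE, with $v=-(1+f)$ and $c=\frac s{n(n-1)}$;
\item equation \eqref{MT}, with $c=\frac1{n-1}$;
\item the vacuum static equation, with $c=0$.
\end{itemize}
The following formula appears in other notation in \cite{He} and \cite{YH}. We include its proof.

\begin{lem}\label{lemXv}
If \eqref{V} holds, then $\langle X,\n v\rangle=v(E-Q)+nc|z|^2$.
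\end{lem}

\begin{proof}
Put $B=\lambda g-r=\frac\lambda ng-z$, so that $Ddv=-vB-cg$ and $\dv B=0$. Differentiating the first of these equations and skew-symmetrizing, we obtain
$$
vC_{ijk}=R_{ijkl}v_l+v_iB_{jk}-v_jB_{ik}.
$$
Apply $D_i$ and contract with $z_{jk}$. The left side becomes $\langle P,\n v\rangle+vQ$. By \eqref{bianchi} and $Ddv=vz+\frac{\Delta v}ng$, the terms on the right become
\begin{align*}
z_{jk}D_i(R_{ijkl}v_l)&=-\langle P,\n v\rangle-vR_{ijkl}z_{ik}z_{jl}-\frac{\Delta v}n|z|^2,\\
z_{jk}D_i(v_iB_{jk})&=(\lambda v+nc)|z|^2-\frac12\langle\n|z|^2,\n v\rangle,\\
-z_{jk}D_i(v_jB_{ik})&=v\,{\rm tr}(z^3)-\frac\lambda nv|z|^2+\frac{\Delta v}n|z|^2 .
\end{align*}
Since $\lambda-\frac\lambda n=\frac sn$, formula \eqref{Einv} shows that their sum is
$$
vE+nc|z|^2-\Big\langle P+\frac12\n|z|^2,\n v\Big\rangle .
$$
Equating the two sides proves the lemma.
\end{proof}

We have no control over the sign of $Q$. It drops out of the combination $v\,\dv X+3\langle X,\n v\rangle$, and this dictates the weight.

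\begin{lem}\label{lemkey}
If \eqref{V} holds, then
\begin{equation}\label{key}
\dv(v^3X)=v^3\big(|Dz|^2+|C|^2+4E\big)+3nc\,v^2|z|^2 .
\end{equation}
If in addition $M$ is compact and $v=0$ on $\partial M$, which may be empty, then
\begin{equation}\label{keyint}
\int_{\{v>0\}}\Big[v^3\big(|Dz|^2+|C|^2\big)+v^2\big(4vE+3nc|z|^2\big)\Big]=0 .
\end{equation}
\end{lem}

\begin{proof}
Substituting Lemmas~\ref{lemdivX} and \ref{lemXv} into $\dv(v^3X)=v^3\dv X+3v^2\langle X,\n v\rangle$ gives \eqref{key}. For \eqref{keyint}, apply the divergence theorem to the $C^1$ vector field $\max(v,0)^3X$. This requires no regularity of the set $\{v=0\}$.
\end{proof}

\section{Proof of Theorem~\ref{thmE}}

Take $v=-(1+f)$ and $c=\frac s{n(n-1)}>0$, and let $U=\{f<-1\}=\{v>0\}$, which may be empty. The hypothesis says that $4vE+3nc|z|^2\ge0$ on $U$. By \eqref{keyint}, $Dz=0$ on the open set $U$. Hence $C$, $X$ and $Q$ vanish on $U$. Lemma~\ref{lemdivX} now gives $E=0$ on $U$, and then Lemma~\ref{lemXv} gives $z=0$ on $U$.

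We finish with the argument of \cite{Hw}. By \eqref{cpe2}, we have $\dv\big(z(\n f,\cdot)\big)=(1+f)|z|^2$. Therefore
$$
0=\int_M(1+f)|z|^2=\int_{\{f>-1\}}(1+f)|z|^2,
$$
and $z=0$ on $\{f>-1\}$ as well. The set $\{f=-1\}$ has empty interior, because $\Delta f=\frac s{n-1}\ne0$ on it. So $z=0$ on $M$. Equation \eqref{cpe2} now reads $Ddf=-\frac{sf}{n(n-1)}g$, and Obata's theorem shows that $(M,g)$ is a round sphere. \qed

\section{CPE with nonnegative intermediate Ricci curvature}

In this section we bound $E$ from below by $\Ric_{n/2}$. That $E\ge0$ for nonnegative sectional curvature is clear from \eqref{defE} and goes back to \cite{BE}. For an $\lfloor n/2\rfloor$-nonnegative curvature operator it follows from the estimates of Petersen and Wink \cite{PW}; see also \cite{CMR}. Our hypothesis is weaker, since it only involves planes through a common vector, and we use a different argument.

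\begin{lem}\label{lemcube}
Let $A_{ij}=A_{ji}$, $1\le i\ne j\le n$, be real numbers. Assume that, for each $i$,
$$
\sum_{j\ne i}\sigma_jA_{ij}\ge0\qquad\text{whenever}\quad 0\le\sigma_j\le1\ \text{ and }\ \sum_{j\ne i}\sigma_j\ge\frac n2 .
$$
Then $F(y)=\sum_{i<j}A_{ij}(y_i-y_j)^2\ge0$ for all $y\in\mathbb R^n$.
\end{lem}

\begin{proof}
The form $F$ is homogeneous, and it is unchanged when the same constant is added to every $y_i$. So it is enough to show that its minimum on the cube $[0,1]^n$ is nonnegative. Let $y$ be a minimum point. Then $(1-y_1,\dots,1-y_n)$ is also a minimum point, so we may assume that $\sum_j(1-y_j)\ge n/2$.

If $0<y_i<1$, then $\partial_iF(y)=0$. Euler's identity therefore gives
$$
F(y)=\frac12\sum_iy_i\,\partial_iF(y)=\sum_{i:\,y_i=1}\ \sum_{j\ne i}(1-y_j)A_{ij}.
$$
When $y_i=1$, the weights $1-y_j$ with $j\ne i$ lie in $[0,1]$ and have sum at least $n/2$. Hence each inner sum is nonnegative.
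\end{proof}

\begin{lem}\label{lemRic}
On every Riemannian manifold of dimension $n\ge3$,
$$
E\ge2\,\Ric_{n/2}\,|z|^2 .
$$
\end{lem}

\begin{proof}
Fix a point and put $\epsilon=\frac2n\Ric_{n/2}$ and $A_{ij}=K_{ij}-\epsilon$. Fix $i$, and let the weights $\sigma_j\in[0,1]$, $j\neq i$, have sum $k\ge n/2$. The weights $\frac n{2k}\sigma_j$ are admissible in the definition \eqref{defRic} of $\Ric_{n/2}$. Thus $\sum_{j\ne i}\sigma_jK_{ij}\ge k\epsilon$, and Lemma~\ref{lemcube} applies to $A$. Taking $y_i=z_i$ and using $\sum_{i<j}(z_i-z_j)^2=n|z|^2$, we obtain $E-n\epsilon|z|^2\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
By Lemma~\ref{lemRic}, the hypothesis implies that of Theorem~\ref{thmE}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMT}\,(1)]
Here $c>0$, and $E\ge0$ by Lemma~\ref{lemRic}. So \eqref{keyint} gives $z=0$. By \cite[Theorem~1.1]{MT2}, an Einstein solution of \eqref{MT} is a geodesic ball in a simply connected space form. The curvature assumption excludes hyperbolic space.
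\end{proof}

The same two lemmas apply to vacuum static spaces.

\begin{thm}\label{thmstatic}
Let $(M^n,g)$, $n\ge3$, be closed and connected, with constant scalar curvature and $\Ric_{n/2}\ge0$. Suppose that $s'^*(v)=0$ for a nonconstant function $v$. Then the Ricci tensor is parallel. The universal cover is $\mathbb R\times N$ or $\mathbb S^p\times N$ with $2\le p\le n$, where $\mathbb S^p$ is round and $N$ is a point or an Einstein manifold with Einstein constant $\frac s{n-1}$. If $\Ric_{n/2}>0$ at one point, then $(M,g)$ is a round sphere.
\end{thm}

\begin{proof}
Now $c=0$, and $\lambda>0$ because $\Delta v=-\lambda v$. Along any geodesic, $v$ solves a homogeneous linear equation of second order, so $v$ cannot vanish on an open set. Applying \eqref{keyint} to $v$ and to $-v$, we get $Dz=0$ on the dense set $\{v\ne0\}$, and hence on $M$.

The splitting is then standard (cf. \cite{Zh}). The universal cover is a product of factors $(M_a,g_a)$ tangent to the eigenspaces of the parallel tensor $B=\lambda g-r$, whose eigenvalues $b_a$ are constant. Since $Ddv=-vB$ has no mixed components, $v=\sum_av_a$ with $v_a$ a function on $M_a$. If $b_a\ne0$, the equation $Ddv_a=-b_av\,g_a$ shows that $v$ depends only on the factor $M_a$. As $v$ is nonconstant and ${\rm tr}B=\lambda>0$, exactly one $b_a$ is nonzero, and it is positive. The corresponding factor is a line or, by Obata's theorem, a round sphere. On the remaining factor, $r=\lambda g$.

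Finally, $E=0$ by Lemma~\ref{lemdivX}. If $\Ric_{n/2}>0$ at some point, then $z$ vanishes there by Lemma~\ref{lemRic}, and so everywhere. Obata's theorem then applies to $M$ itself.
\end{proof}

\section{CPE with a lower bound on isotropic curvature}

Replacing $e_4$ by $-e_4$ changes the sign of $R_{1234}$. Hence, in any orthonormal basis,
\begin{equation}\label{four}
K_{ik}+K_{il}+K_{jk}+K_{jl}\ge4\iota\qquad\text{for distinct }i,j,k,l .
\end{equation}
A suitable average of these inequalities bounds $E$.

\begin{lem}\label{lemiso}
On every Riemannian manifold of dimension $n\ge5$,
$$
E\ge\frac n{n-4}\Big(2(n-2)\iota-\frac s{n-1}\Big)|z|^2 .
$$
\end{lem}

\begin{proof}
For distinct $i,j,k,l$, put
$$
\mu_{ijkl}=(n-3)(z_i+z_j-z_k-z_l)^2+2(z_i-z_j)^2+2(z_k-z_l)^2\ge0 .
$$
Fix $i\ne k$, and write $d=z_i-z_k$ and $e=z_i+z_k$. Let $\sum'$ denote the sum over ordered pairs $(j,l)$ of distinct indices outside $\{i,k\}$. Since ${\rm tr}\,z=0$,
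\begin{align*}
{\sum}'(z_i+z_j-z_k-z_l)^2&=(n-2)(n-4)d^2+2(n-2)|z|^2-ne^2,\\
2{\sum}'\big[(z_i-z_j)^2+(z_k-z_l)^2\big]&=(n-3)\big[(n-4)d^2+4|z|^2+ne^2\big].
\end{align*}
Consequently,
\begin{equation}\label{musum}
{\sum}'\mu_{ijkl}=(n-3)\big[(n-1)(n-4)(z_i-z_k)^2+2n|z|^2\big].
\end{equation}
The weight $\mu_{ijkl}$ is symmetric in $i,j$ and in $k,l$. So multiplying \eqref{four} by $\mu_{ijkl}$ and summing over all ordered quadruples of distinct indices gives $\sum\mu_{ijkl}(K_{ik}-\iota)\ge0$. By \eqref{musum}, this says
$$
(n-1)(n-4)\big(E-n\iota|z|^2\big)+n\big(s-n(n-1)\iota\big)|z|^2\ge0,
$$
which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmiso}]
In case (1), apply \eqref{four} on $M\times\mathbb R$ with $e_j$ tangent to the line. This gives $K_{ik}+K_{il}\ge0$ for every orthonormal triple in $TM$, that is, $\Ric_2\ge0$. Since $n/2\ge2$, we have $\Ric_{n/2}\ge0$, and Theorem~\ref{thmmain} applies. In case (2), Lemma~\ref{lemiso} gives the hypothesis of Theorem~\ref{thmE}.
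\end{proof}

\begin{rem}\label{remPIC}
There are warped vacuum static metrics on $\mathbb S^{n-1}\times\mathbb S^1$ which are arbitrarily close to a product metric and whose Ricci tensor is not parallel \cite{Ko,La}. For $n\ge4$ they have positive isotropic curvature. By \eqref{keyint}, applied to $\pm v$, the function $E$ is negative somewhere on each of them. So $\iota>0$ does not imply $E\ge0$. For $n\geq5$ these metrics also show that $\frac1{2(n-1)(n-2)}$ is the smallest lower bound on $\iota/s$ which does.
\end{rem}

\section{Appendix}

Here we prove Theorem~\ref{thmMT}\,(2) by deforming the static product $\mathbb S^p_+\times\mathbb S^q$. We solve an ordinary differential system from both of its singular ends and match the solutions. This is a familiar method for Einstein metrics of cohomogeneity one (cf. \cite{Bo}).

\subsection{The reduced system}
Fix $p,q\ge2$ with $p+q=n$, and put $m=p-1$. Let $g_1$ be the unit round metric on $\mathbb S^m$, and let $g_2$ be the round metric on $\mathbb S^q$ with Ricci tensor $p\,g_2$. Consider
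$$
g=dt^2+a(t)^2g_1+e^{2w(t)}g_2,\qquad v=v(t),
$$
and write $A=a'/a$ and $H=mA+qw'$. The Ricci eigenvalues along the two spheres are $(m-1)a^{-2}-A'-HA$ and $pe^{-2w}-w''-Hw'$. We take $\lambda=p$ in \eqref{V}. The equation for $\Delta v$ and the components of the Hessian equation along the two spheres are
\begin{equation}\label{ode}
\begin{aligned}
v''+Hv'+pv+nc&=0,\\
v\big(A'+HA+p-(m-1)a^{-2}\big)+v'A+c&=0,\\
v\big(w''+Hw'+p-pe^{-2w}\big)+v'w'+c&=0 .
\end{aligned}
\end{equation}
Where $v>0$ and $a>0$, this is a regular analytic system for $Y=(v,a,w,v',a',w')$. For $c=0$ it has the solution
\begin{equation}\label{model}
v=\cos t,\qquad a=\sin t,\qquad w=0\qquad(0\le t\le\pi/2),
\end{equation}
which describes $\mathbb S^p_+\times\mathbb S^q$.

For a solution of \eqref{ode}, the tensor $T=Ddv-vr+(pv+c)g$ has the form $\tau(t)\,dt^2$. To obtain \eqref{V}, we need $\tau=0$.

\begin{lem}\label{lemtau}
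On an interval where $v>0$ and $a>0$, the function $va^{2m}e^{2qw}\tau$ is constant. Moreover, $\tau=-v\big(s-(n-1)p\big)$ and
\begin{equation}\label{tau}
\tau=v\big(S-(n-1)p\big)-2Hv'-2(n-1)c,
\end{equation}
where $S=m(m-1)a^{-2}+pqe^{-2w}-H^2+mA^2+qw'^2$.
\end{lem}

\begin{proof}
Since $\Delta v=-pv-nc$, we have ${\rm tr}\,T=-v(s-(n-1)p)$ and $\dv\,T=-\frac v2\,ds$. The first of these is the stated relation between $\tau$ and $s$. The second then reads $\tau'+H\tau=\frac v2(\tau/v)'$, or $\tau'+(2H+v'/v)\tau=0$. This proves the first assertion.

The Gauss equation for the level sets of $t$ gives $s=S+2r(\partial_t,\partial_t)$. By the definition of $T$ and \eqref{ode}, we have $v\,r(\partial_t,\partial_t)=-Hv'-(n-1)c-\tau$. Inserting both into $\tau=-v(s-(n-1)p)$ yields \eqref{tau}.
\end{proof}

\subsection{Solutions near the two ends}
We use the classical theorem of Briot and Bouquet, with parameters.

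\begin{lem}\label{lemBB}
Let $G(t,y,\mu)$ be an analytic $\mathbb R^N$-valued map defined near $(0,0,\mu_0)\in\mathbb R\times\mathbb R^N\times\mathbb R^d$, with $G(0,0,\mu)=0$ for all $\mu$. Suppose that no positive integer is an eigenvalue of $L=\partial_yG(0,0,\mu_0)$. Then, for $\mu$ near $\mu_0$, the problem
$$
ty'=G(t,y,\mu),\qquad y(0)=0
$$
has a unique analytic solution near $t=0$. This solution is analytic in $(t,\mu)$ near $(0,\mu_0)$.
\end{lem}

\begin{proof}
The Taylor coefficients are determined recursively, which gives uniqueness. For existence, consider the Banach space of series $y=\sum_{j\ge1}y_jt^j$ with norm $\sum|y_j|$. The operator $(t\partial_t-L)^{-1}$ is bounded on this space. The map
$$
(y,\epsilon,\mu)\longmapsto y-(t\partial_t-L)^{-1}\big[G(\epsilon t,y,\mu)-Ly\big]
$$
is analytic near $(0,0,\mu_0)$. At that point it vanishes and its $y$-derivative is the identity. The implicit function theorem gives a zero $y$ depending analytically on $(\epsilon,\mu)$. For a fixed small $\epsilon>0$, the function $y(t/\epsilon)$ is the required solution.
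\end{proof}

\noindent\emph{The end $a=0$.}
Write $a=te^\phi$, $\theta=t\frac d{dt}$ and $h=m-1+m\,\theta\phi+q\,\theta w$. Then \eqref{ode} becomes
\begin{align*}
\theta^2v+h\,\theta v&=-t^2(pv+nc),\\
\theta^2\phi+(h+\theta v/v)(1+\theta\phi)-(m-1)e^{-2\phi}&=-t^2(p+c/v),\\
\theta^2w+(h+\theta v/v)\,\theta w&=-t^2(p-pe^{-2w}+c/v).
\end{align*}
This has the form required in Lemma~\ref{lemBB}, with $y=(v-1,\phi,w-\beta,\theta v,\theta\phi,\theta w)$ and parameters $(\beta,c)$ near $(0,0)$. The matrix $L$ is block triangular. The blocks of $v$ and of $w$ have eigenvalues $0$ and $1-m$, and the block of $\phi$ has eigenvalues $-1$ and $2-2m$.

We obtain solutions $Y_-(t;\beta,c)$ with $v(0)=1$, $\phi(0)=0$ and $w(0)=\beta$. By uniqueness, $v$, $\phi$ and $w$ are even in $t$. So $g$ and $v$ extend smoothly over $\{0\}\times\mathbb S^q\subset\mathbb R^p\times\mathbb S^q$, where $t$ is the radial coordinate of $\mathbb R^p$.

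\vskip .5pc
\noindent\emph{The end $v=0$.}
For $(\ell,\gamma,\alpha,\omega,c)$ near $(\frac\pi2,1,1,0,0)$, we prescribe at $t=\ell$ the values
$$
v=0,\qquad v'=-\gamma,\qquad a=\alpha,\qquad w=\omega,\qquad A=w'=c/\gamma .
$$
Now put $\rho=t-\ell$, $\eta=v/\rho$ and $\theta=\rho\frac d{d\rho}$. The system \eqref{ode} says that $\theta v'$, $\theta a$ and $\theta w$ are $O(\rho)$, and that
$$
\theta\eta=v'-\eta,\qquad
\theta A=-\frac{v'A+c}\eta+O(\rho),\qquad
\theta w'=-\frac{v'w'+c}\eta+O(\rho).
$$
Here $O(\rho)$ stands for $\rho$ times an analytic function of $(\rho,\eta,v',a,w,A,w',c)$. Subtract the initial values from the six unknowns, with $\eta=-\gamma$ at $\rho=0$. Then Lemma~\ref{lemBB} applies, since the eigenvalues of $L$ are $0$ and $-1$. We obtain solutions $Y_+(t;\ell,\gamma,\alpha,\omega,c)$ which are analytic across $t=\ell$.

\subsection{Proof of Theorem~\ref{thmMT}\,(2)}
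At the base values of the parameters, both $Y_-$ and $Y_+$ are given by \eqref{model}. For nearby values they therefore extend to $t=\pi/4$, depend smoothly on the parameters, and satisfy $v>0$ and $a>0$ on $(0,\frac\pi4]$ and $[\frac\pi4,\ell)$ respectively.

Both families have $\tau=0$. Indeed, $\tau$ is bounded near each end, so the constant in Lemma~\ref{lemtau} is zero. Since $H\ne0$ at $t=\pi/4$, equation \eqref{tau} then expresses $v'(\pi/4)$ as a smooth function of $c$ and the other five components of $Y(\pi/4)$. This function is the same for both families.

Let $\Psi(\beta,\ell,\gamma,\alpha,\omega;c)\in\mathbb R^5$ be the difference between the values of $(v,a,w,a',w')$ for $Y_+$ and for $Y_-$ at $t=\pi/4$. Then $\Psi$ vanishes at the base point, and $\Psi=0$ implies $Y_+(\pi/4)=Y_-(\pi/4)$.

\vskip .5pc
\noindent
{\bf Assertion:} At the base point, the derivative of $\Psi$ in its first five variables is invertible.

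\vskip .5pc
Let $(\dot\beta,\dot\ell,\dot\gamma,\dot\alpha,\dot\omega)$ lie in the kernel, and let $\dot Y_\pm$ be the corresponding variations at fixed $t$. They agree at $\pi/4$ in five components, and hence in all six by \eqref{tau}. So they form one solution $\dot Y$ of the linearization of \eqref{ode}, and this solution is smooth on $[0,\pi/2]$. The linearization of the third equation involves only $\dot w$:
$$
\dot w''+(m\cot t-\tan t)\dot w'+2p\,\dot w=0 .
$$
Regard $\dot w$ as a Lipschitz function on the unit sphere $\mathbb S^{p+1}$, written as $dt^2+\sin^2t\,g_1+\cos^2t\,d\psi^2$. It satisfies $\Delta\dot w=-2p\,\dot w$ outside two submanifolds of codimension at least two, and hence weakly on the whole sphere. The eigenvalues of $-\Delta$ on $\mathbb S^{p+1}$ are $j(j+p)$ for $j=0,1,2,\dots$. Since $p\ge2$, we have $p+1<2p<2(p+2)$. Therefore $\dot w=0$.

In particular $\dot\beta=\dot w(0)=0$, so $\dot Y_-=0$. By uniqueness for the linearized system, $\dot Y=0$ on $[0,\pi/2]$. Differentiating $v(\ell)=0$ gives $\dot\ell=\dot v(\pi/2)=0$. The other initial conditions then give $\dot\gamma=\dot\alpha=\dot\omega=0$. This proves the Assertion.

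\vskip .5pc
By the implicit function theorem, $\Psi=0$ has a solution for every small $c>0$, and it tends to the base point as $c\to0$. We obtain a smooth metric $g_c$ and a smooth function $v_c$ on $\Omega=\mathbb B^p\times\mathbb S^q$, where $\mathbb B^p$ is the closed ball of radius $\ell$. The function $v_c$ is positive in the interior and zero on the boundary. Since $\tau=0$, we have $s=(n-1)p$, and \eqref{V} holds. Thus $g_c$ and $v_c/((n-1)c)$ solve \eqref{MT}. The manifold $\Omega$ is simply connected, and its boundary $\mathbb S^{p-1}\times\mathbb S^q$ is connected.

Identify the balls by dilations. Then $g_c$ converges smoothly to the product metric of $\mathbb S^p_+\times\mathbb S^q$ as $c\to0$. That metric has Ricci eigenvalues $p-1$ and $p$, so $g_c$ is not Einstein for small $c$.

It remains to check the curvature condition. For the product metric, the Jacobi operator of a unit vector $e$ is nonnegative and has rank at least $\min(p,q)-1$. Its kernel in $e^\perp$ therefore has dimension at most $\max(p,q)$. So at most $\max(p,q)$ of the nonnegative numbers $K(e_1,e_j)$ in \eqref{defRic} can vanish, and $\Ric_k>0$ whenever $k>\max(p,q)$. For a given such $k$, the inequality $\Ric_k>0$ persists for $g_c$ when $c$ is small. Choosing $p=\lceil n/2\rceil$ and $q=\lfloor n/2\rfloor$ completes the proof. \qed

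\end{document}
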